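\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=28mm]{geometry}
\usepackage{tikz-cd,enumitem,microtype}
\usepackage[hidelinks]{hyperref}

\setlist[enumerate]{leftmargin=*,itemsep=3pt}
\setlist[enumerate,1]{label=\textup{(\arabic*)},ref=\arabic*}
\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\XX}{\mathbb X}
\newcommand{\Se}{\mathbb S}
\newcommand{\MM}{\mathsf M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\La}{\Lambda}
\newcommand{\hLa}{\widehat\Lambda}
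\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sHom}{\underline{\operatorname{Hom}}}
\newcommand{\cHom}{\mathcal H\mathit{om}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\md}{\operatorname{mod}}
\newcommand{\smd}{\operatorname{\underline{mod}}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\coh}{\operatorname{coh}}
\newcommand{\vect}{\operatorname{vect}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ql}{\operatorname{ql}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\claim}[1]{\par\smallskip\noindent\textit{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Theorem A}
\numberwithin{equation}{section}

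\title[Domestic selfinjective algebras]{Domestic selfinjective algebras are of Euclidean type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that a selfinjective algebra over an algebraically closed
field is representation-infinite and domestic if and only if it is an
orbit algebra of the repetitive category of a tilted algebra of
Euclidean type. Skowro\'nski (1989) obtained this description for
algebras with a simply connected Galois covering. We assume no
covering and no restriction on the characteristic. The proof recovers
a weighted projective line from the generic modules, identifies the
stable module category with an orbit category of its derived category,
and lifts the resulting grading to the algebra. It follows that every
representation-infinite domestic selfinjective algebra has
Krull--Gabriel dimension two and representation dimension three.
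\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

We work over an algebraically closed field $\kk$ of arbitrary
characteristic. Unless stated otherwise, algebras are
finite-dimensional, basic and connected, and modules are
finite-dimensional right modules. An algebra is \emph{domestic} if a
fixed finite set of one-parameter families, evaluated on indecomposable
$\kk[x]$-modules, gives almost all indecomposable modules in every
dimension. Here \emph{almost all} means all but finitely many.
A selfinjective algebra is of \emph{Euclidean type} if it has the form
$\widehat B/\langle g\rangle$, where $\widehat B$ is the repetitive
category of a tilted algebra $B$ of Euclidean type and
$\langle g\rangle$ is an admissible infinite cyclic group of
automorphisms. \emph{Admissible} means free on objects with finitely
many orbits. An algebra is \emph{standard} if it has a simply connected
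Galois covering.

Skowro\'nski \cite{Sko} proved that every standard
representation-infinite domestic selfinjective algebra is of Euclidean
type; see also \cite{LS}. These two classes were long taken to
coincide. Asashiba \cite{Asa} has now shown that they do not: the
nonstandard four-dimensional algebra $\Omega(1)$ is of Euclidean type.
This leaves the question of what characterizes Euclidean type. Behind
it lies the problem of describing domestic selfinjective algebras when
no covering is given. We answer both by proving that the word
``standard'' can be deleted:
\begin{quote}
The selfinjective algebras of Euclidean type are exactly the
representation-infinite domestic selfinjective algebras.
\end{quote}
The precise result is the following.

\begin{maintheorem}
Let $A$ be a representation-infinite domestic selfinjective algebra,
and let $m$ be the number of its generic modules. There is a domestic
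weighted projective line $\XX$ with the following properties.
\begin{enumerate}
\item\label{A:stable} There is an autoequivalence $F$ of
$D^b(\coh\XX)$ such that $F(\coh\XX)=(\coh\XX)[m]$ and
\[
 \smd A\simeq D^b(\coh\XX)/F.
\]
In particular, the stable Auslander--Reiten quiver of $A$ consists of
$m$ Euclidean components and $m$ families of tubes indexed by $\PP^1$.
\item\label{A:cover} There are a tilting sheaf on $\XX$ with
endomorphism algebra $B$, and an admissible infinite cyclic group
$\langle g\rangle$ of automorphisms of $\widehat B$, such that
\[
 A\cong\widehat B/\langle g\rangle.
\]
The algebra $B$ is tilted of Euclidean type, so $A$ is of Euclidean type.
\item\label{A:simples} The number of simple $A$-modules is $mn/2$,
where $n$ is the rank of the Grothendieck group of $\XX$.
\end{enumerate}
\end{maintheorem}

The closest earlier statement without a standardness hypothesis is the
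announcement that every such algebra is \emph{socle equivalent} to one
of Euclidean type; see \cite{Sko2} and \cite[\S1 and Theorem~2.1]{BHS}.
It rests on a manuscript of Skowro\'nski which, to our knowledge, has
not appeared. The published paper of Bocian--Skowro\'nski \cite{BS}
takes socle equivalence to Euclidean type as its hypothesis.
Theorem~A proves the announced statement with isomorphism in place of
socle equivalence. Its proof uses neither the announcement nor the
standard case.

The difficulty is that domesticity only counts families of modules.
It says nothing directly about the modules outside these families.
We proceed in three stages.

First, we show that there are no nonzero stable morphisms from periodic
modules to generic modules. A nonperiodic module then defines a vector
bundle on the curves parametrizing the families, away from a finite set
$\Sigma$ of points.

Second, we extend these bundles across $\Sigma$. Their local
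endomorphism rings must be hereditary orders, since otherwise mapping
cones would give new families of modules. This produces weighted
projective lines, and a growth estimate bounds their weights.

Third, we compare the derived category of the resulting line with
$\smd A$. The stable category acquires a $\ZZ$-grading, which we
transfer to $A$ through the $A_\infty$-structure on the extensions of
simple modules.

Several ideas come from elsewhere. The first stage depends on
Crawley-Boevey's theory of generic modules and characters
\cite{CB2,CB3}, and the passage from a tube to a generic module goes
back to Krause \cite{Kra2}. The use of highly divisible morphisms in
Proposition~\ref{prop:rigid} is modelled on Maranda's theorem
\cite{Mar}. Other borrowed arguments are credited where they occur.

Section~\ref{sec:conv} fixes notation and states the results we quote.
Section~\ref{sec:periodic} contains the first stage, and
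Sections~\ref{sec:lattices}--\ref{sec:line} contain the second.
Theorem~A(\ref{A:stable}) is proved in Section~\ref{sec:orbit}, and the
other two parts in Section~\ref{sec:cover}.
Section~\ref{sec:conseq} returns to the published statements.

\section{Conventions and quoted results}\label{sec:conv}

Until the end of Section~\ref{sec:cover}, $A$ is as in Theorem~A.
Put $\cT=\smd A$. It has shift $[1]=\Omega^{-1}$, Auslander--Reiten
translation $\tau=\nu[-2]$, and Serre functor $\Se=\tau[1]$.
The Nakayama functor $\nu$ preserves dimensions. We abbreviate
Auslander--Reiten to AR, and write
\[
 (X,Y)=\dim\cT(X,Y),\qquad (X,Y)_A=\dim\Hom_A(X,Y).
\]
The dimension of an object of $\cT$ is that of its representative
without projective summands. For an AR triangle
$\tau Y\to E\to Y\to\Se Y$ and any object $X$, we have
\begin{equation}\label{eq:defect}
 (X,Y)+(X,\tau Y)-(X,E)=\mu_Y(X)+\mu_{Y[-1]}(X),
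\end{equation}
where $\mu_Y(X)$ is the multiplicity of $Y$ as a summand of $X$.
There is a dual formula for $(-,X)$. We call the morphism $Y\to\Se Y$
the \emph{AR class} of $Y$.

We use the following known results.

\begin{enumerate}[label=\textup{(Q\arabic*)},ref=\textup{Q\arabic*}]
\item\label{Q:generic} \emph{Generic modules} \cite{CB1,CB2,CB3}.
A module is \emph{generic} if it is indecomposable,
infinite-dimensional, and of finite length over its endomorphism ring.
The algebra $A$ has finitely many generic modules $G_1,\dots,G_m$, and
$m\ge1$. We have $\End_A(G_i)=K_i\oplus\rad\End_A(G_i)$ for a subfield
$K_i\cong\kk(x)$, unique up to conjugation. There are a finitely
generated localization $R_i\subseteq K_i$ of $\kk[x]$ and an
$A\otimes R_i$-module $M_i$, free of finite rank over $R_i$, with
$M_i\otimes_{R_i}K_i\cong G_i$. On modules of finite length, the
functor $M_i\otimes_{R_i}-$ preserves indecomposability and AR
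sequences and reflects isomorphism classes. In each dimension, almost
all indecomposable $A$-modules lie in the images of these functors.

\item\label{Q:char} \emph{Characters} \cite[\S5]{CB3}.
Let $\chi\colon\md A\to\mathbb N$ be additive on direct sums, with
$\chi(Z)\le\chi(Y)\le\chi(X)+\chi(Z)$ for every exact sequence
$X\to Y\to Z\to0$. Then $\chi$ is a finite sum of functions $\chi_N$,
where $N$ is finite-dimensional indecomposable or generic, and
$\chi_N(X)$ is the length of $\Hom_A(X,N)$ over $\End_A(N)$.

\item\label{Q:comp} \emph{Stable components} \cite{HPR,Zha}.
A component of the stable AR quiver of $A$ is either a tube
$\ZZ A_\infty/\langle\tau^w\rangle$ or of the form $\ZZ\Delta$ with
$\Delta$ acyclic. If $\Delta$ carries a bounded positive additive
function, then it is Euclidean or of type $A_\infty^\infty$ or $D_\infty$.

\item\label{Q:line} \emph{Weighted projective lines} \cite{GL,RV,LR}.
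Let $\cE$ be a sheaf of hereditary orders on $\PP^1$ in a matrix
algebra over the function field. Coherent $\cE$-modules form a category
$\coh\XX$ for a weighted projective line $\XX$, and locally projective
modules form the category $\vect\XX$ of vector bundles. The weight
$w_p$ is the number of indecomposable projective modules over the
completed stalk at $p$. One calls $\XX$ \emph{domestic} if the star with
arms of lengths $w_p$ is Dynkin. In this case the indecomposable
bundles have rank at most $6$ and form one AR component $\ZZ\Delta$,
where $\Delta$ is Euclidean with $2+\sum(w_p-1)$ vertices. Their
radical morphisms are generated by irreducible ones. Every slice is a
tilting bundle whose endomorphism algebra is the path algebra of the slice.
\end{enumerate}

An object is \emph{periodic} if all its indecomposable summands lie in
tubes. By (\ref{Q:generic}), there are only finitely many nonperiodic
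indecomposables in each dimension. Hence $\dim\tau^nX\to\infty$ unless
$X$ is periodic. The periodic objects are therefore those with bounded
$\tau$-orbit, and they form a thick subcategory of $\cT$. Let $\cV$ be
the full subcategory of objects with no nonzero periodic summand.

Put $K=\prod_iK_i$. We shall use the homological functor
\[
 X\longmapsto X_K=\bigoplus_i X_{K_i},\qquad
 X_{K_i}=\Hom_{K_i}(\sHom_A(X,G_i),K_i),
\]
and the \emph{rank} $\rk X=\sum_i\dim_{K_i}X_{K_i}$.

\begin{lemma}\label{lem:tangent}
Let $W\subseteq\cT(X,Y)$ be a locally closed subvariety and $Z\in\cT$.
Let $f\in W$ be a point at which the rank of $\cT(Z,f)$ is maximal on
$W$, and form a triangle
$C[-1]\xrightarrow{u}X\xrightarrow{f}Y\xrightarrow{i}C$.
Then $iguv=0$ for every tangent vector $g$ to $W$ at $f$ and every
$v\colon Z\to C[-1]$.
\end{lemma}
\begin{proof}
At a matrix of rank $r$, a tangent vector to the variety of matrices of
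rank at most $r$ maps the kernel into the image. Apply this to $uv$,
which lies in the kernel of $\cT(Z,f)$.
\end{proof}

\section{Periodic modules have rank zero}\label{sec:periodic}

For indecomposables $X,Y$ in the same tube of rank $w$, let $\ell(X,Y)$
be the dimension of the morphism space between the corresponding
nilpotent representations of the cyclic quiver with $w$ vertices.
Put $\ell(X,Y)=0$ for all other pairs of indecomposable modules, and
extend biadditively. Comparing defects on AR sequences shows that
\[
 h(X,Y):=(X,Y)_A-\ell(X,Y)
\]
is additive, in each variable, on AR sequences with periodic end terms.
We write $\ql$ for quasi-length, and $U_1\to U_2\to\cdots$ for a ray
starting at the mouth of a tube. The meshes give triangles
\begin{equation}\label{eq:ray}
 U_a\longrightarrow U_{a+b}\longrightarrow\tau^{-a}U_b
 \longrightarrow U_a[1].
\end{equation}

\begin{lemma}\label{lem:char}
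The following statements hold.
\begin{enumerate}
\item For each tube, of rank $w$ say, there are integers $n_i\ge0$ such
that every morphism $f$ of $\cT$ satisfies
\[
 \lim_{n\to\infty}\tfrac1n\operatorname{rank}\cT(f,U_{nw})
 =\sum_in_i\operatorname{rank}_{K_i}f_{K_i}.
\]
\item The functions $h(-,E)$, where $E$ runs through the modules with
$\tau E\cong E$ in $\cT$, span a finite-dimensional $\mathbb Q$-vector space.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Y$ lie in a tube. By additivity, $h(-,Y)$ is the sum of the
functions $h(-,U')$ over the mouth $U'$ of the wing of $Y$, minus the
sum of the functions $(-,P)_A$ over the projectives $P$ in the meshes
of that wing. Let $U$ be the sum of the mouth modules of the tube and
$P_0$ the sum of the projectives attached to it. Each mesh occurs
$n+O(1)$ times in the wing of $U_{nw}$, and $\ell(X,-)$ is bounded on
indecomposables. Hence
\[
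 \chi:=\lim_{n\to\infty}\tfrac1n(-,U_{nw})_A=h(-,U)-(-,P_0)_A .
\]
This function is integer-valued, so (\ref{Q:char}) applies to it.
It is additive on every AR sequence, so no $\chi_N$ with $N$
finite-dimensional and noninjective occurs in it. Thus
$\chi=\sum_in_i\chi_{G_i}+(-,P)_A$ with $P$ projective.

For (1), let $f\colon X'\to X$, and choose an exact sequence
$0\to X\to E\to X'[1]\to0$ with class $f[1]$. For any module $N$, the
image of $\sHom_A(f,N)$ is the cokernel of
$\Hom_A(E,N)\to\Hom_A(X,N)$. Both sides of (1) therefore equal
$\chi(X)+\chi(X'[1])-\chi(E)$.

For (2), $\tau$-invariance of $E$ makes $h(-,E)$ a linear combination
of functions $h(-,U)$ as above and functions $(-,P)_A$. It lies in the
span of the $\chi_{G_i}$ and the $(-,P)_A$.
\end{proof}

\begin{lemma}\label{lem:approx}
Let $Z\cong\tau Z$, and let $N_1,N_2,\dots$ be the mouth modules of
pairwise distinct tubes of rank one. There is an integer $a$ such that,
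for almost all $j$, every morphism $Z\to N_j$ in $\cT$ factors through
$\add(N_1\oplus\dots\oplus N_a)$.
\end{lemma}
\begin{proof}
Put $r_j=(Z,N_j)$ and $Y_n=\bigoplus_{j\le n}N_j^{r_j}$. Let
$\xi_n\colon Z\to Y_n$ be given by bases of the spaces $\cT(Z,N_j)$.
It is the class of an exact sequence
\[
 0\longrightarrow\Omega Y_n\longrightarrow E_n\longrightarrow Z
 \longrightarrow0.
\]
The morphisms $\tau\xi_n$ and $\xi_n$ are isomorphic, so
$\tau E_n\cong E_n$ in $\cT$. Put
$\delta_n(X)=\operatorname{rank}\cT(X,\xi_n)$. This function is
$\tau$-invariant, nondecreasing in $n$, and at most $(X,Z)$. Moreover,
\[
 \delta_n=\gamma_n+\ell(-,Z\oplus\Omega Y_n)-\ell(-,E_n),
 \qquad \gamma_n:=h(-,Z\oplus\Omega Y_n)-h(-,E_n).
\]

\claim{Claim 1. There is an integer $a$ with $\gamma_n=\gamma_a$ for all $n\ge a$.}
The function $\gamma_n$ vanishes on projectives and equals $\delta_n$
on $\cV$. On a tube it is additive and $\tau$-invariant, and hence a
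multiple of $\ql$. Since $\delta_n-\gamma_n$ is bounded there, the
multiple is the limit of $\delta_n(X)/\ql X$. Thus, for every $X$, the
integers $\gamma_n(X)$ form a bounded nondecreasing sequence.
By Lemma~\ref{lem:char}(2), the $\gamma_n$ lie in a finite-dimensional
space of functions. Its elements are determined by finitely many
values, and the claim follows.

For $n\ge a$ we now have
\begin{equation}\label{eq:local}
 0\le\delta_n-\delta_a
 =\sum_{a<j\le n}r_j\,\ell(-,\Omega N_j)+\ell(-,E_a)-\ell(-,E_n).
\end{equation}
Call $j>a$ \emph{ordinary} if the tube $\cU_j$ of $\Omega N_j$ contains
no summand of $E_a$ and has no projective attached to it. Almost all
$j$ are ordinary. Let $q_{n,j}$ be the total quasi-length of the
summands of $E_n$ in $\cU_j$.

\claim{Claim 2. There is a constant $c$ such that, for every $n$, we
have $q_{n,j}=r_j$ for all but at most $c$ ordinary indices $j\le n$.}
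In any tube, the sum of $\ell(X,Y)$ over a $\tau$-orbit of sufficiently
long objects $X$ is $\ql Y$. Hence \eqref{eq:local} gives
$q_{n,j}\le r_j$ for ordinary $j\le n$. It also bounds, independently
of $n$, the dimension of the nonprojective part of $E_n$ outside these
tubes. The projective part is bounded as well, because $\soc A$
annihilates $\Omega Y_n$ and so
$\dim(E_n\soc A)\le\dim Z\cdot\dim A$. Consequently
\[
 \sum r_j\dim\Omega N_j\le\dim E_n\le c+\sum q_{n,j}\dim\Omega N_j
\]
for a constant $c$, with both sums over the ordinary $j\le n$.
This proves the claim.

\claim{Claim 3. If $j\le n$ is ordinary and $q_{n,j}=r_j$, then
$\cT(\xi_a,N_j)$ is surjective.}
By \eqref{eq:local}, the maps $\cT(X,\xi_n)$ and $\cT(X,\xi_a)$ have
the same kernel for all sufficiently long $X\in\cU_j$. This says that
all composites $X\to E_a\to Z\to Y_n$ vanish. Since $E_a$ has no summand
in $\cU_j$, every morphism $\Omega N_j\to E_a$ extends along the ray to
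such an $X$. Hence $\delta_a(\Omega N_j)=\delta_n(\Omega N_j)$.
As $\Se\Omega N_j\cong N_j$, Serre duality turns this equality into
$\operatorname{rank}\cT(\xi_a,N_j)=\operatorname{rank}\cT(\xi_n,N_j)=r_j$.

Claims 2 and 3 show that the conclusion fails for at most $c$ ordinary indices.
\end{proof}

\begin{proposition}\label{prop:rankzero}
If $Z$ is periodic, then $Z_K=0$.
\end{proposition}
\begin{proof}
We may assume that $Z\cong\tau Z$. Fix $i$, choose distinct maximal
ideals $\mathfrak m_j$ of $R_i$, and put $N_j=M_i/M_i\mathfrak m_j$.
Apply Lemma~\ref{lem:approx} to $Z$. Apply it again to
$N_1\oplus\dots\oplus N_a$ and the sequence $(N_j)_{j>a}$, and continue.
After $b$ steps we find that, for almost all $j$, every morphism
$Z\to N_j$ is a sum of composites passing through $b$ pairwise
nonisomorphic indecomposables of the same dimension. For large $b$
these composites vanish, by the Harada--Sai lemma. Thus $(Z,N_j)=0$ for
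some $j$. The finitely generated $R_i$-module $\sHom_A(Z,M_i)$, reduced
modulo $\mathfrak m_j$, embeds in $\cT(Z,N_j)$. It is therefore a
torsion module, and $\sHom_A(Z,G_i)=0$.
\end{proof}

By \eqref{eq:defect}, for $X\in\cV$ the function $(X,-)$ is additive on
every tube. Hence $\cT(X,-)$ takes the triangles \eqref{eq:ray} to
short exact sequences. The same holds for $\cT(-,X)$.

\begin{corollary}\label{cor:tubes}
Let $Y$ and $Y'$ be periodic.
\begin{enumerate}
\item If $X\cong\tau X$, then $(X,Y)=\ell(X,Y)+\ell(Y,X[1])$.
In particular, a tube $\cU$ has no nonzero morphisms to tubes other
than $\cU$ and $\cU[1]$.
\item There is a constant $c_Y$ such that
$\operatorname{rank}\cT(f,Y)\le c_Y\sum_i\operatorname{rank}_{K_i}f_{K_i}$
for all morphisms $f$ in $\cV$.
\item Every composite $X'\to Y'\to X\to Y$ with $X',X\in\cV$ is zero.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) As a function of $Y$, the difference of the two sides is
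$\tau$-invariant and additive on each tube. It is thus a multiple of
$\ql$. The multiple is zero by Lemma~\ref{lem:char}(1) and
Proposition~\ref{prop:rankzero}.

(2) By the exactness just noted, $\operatorname{rank}\cT(f,U_n)$ is
nondecreasing in $n$, and $\operatorname{rank}\cT(f,U_{nw})$ is
superadditive in $n$. The latter is therefore at most $n$ times the
limit in Lemma~\ref{lem:char}(1).

(3) The morphism $f\colon X'\to Y'\to X$ has $f_K=0$. Apply (2).
\end{proof}

\section{Lattices and modifications}\label{sec:lattices}

Let $\PP_i$ be the projective line with function field $K_i$, and let
$\PP$ be the disjoint union of the $\PP_i$. Write
$(\cO_p,\mathfrak m_p)$ for the local ring at a closed point $p$.
A \emph{chart at $p\in\PP_i$} for a tube $\cU$ of rank one is an
$A\otimes\cO_p$-module $N$, free of finite rank over $\cO_p$, with a
stable isomorphism $N\otimes K_i\cong G_i$ of $A\otimes K_i$-modules,
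such that $N/N\mathfrak m_p^n\cong U_n$ in $\cT$ for all $n$.
A tube is \emph{good} if it has a chart. The modules $M_i$ give charts
at almost all points. Their tubes are distinct, also for distinct $i$,
because the tube determines $\chi_{G_i}$. We fix these charts, and one
chart for each remaining good tube.

The shift permutes the generic modules and the good tubes. Indeed, let
$N'$ be the kernel of $N\otimes_\kk A\to N$. Then $N'\otimes V$
represents $\Omega(N\otimes V)$ for every $\cO_p$-module $V$. The
nonprojective part $G'$ of $N'\otimes K_i$ has finite endolength, is
annihilated by $\soc A$, and has the same stable endomorphism ring as
$G_i$. So it is generic, and $K_i$ is a complement to the radical of
$\End_A(G')$. By the uniqueness in (\ref{Q:generic}), there is an
isomorphism $G'\cong G_j$ carrying $K_i$ to $K_j$. This makes $N'$ a
chart. The argument for $\Omega^{-1}$ is dual. By
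Corollary~\ref{cor:tubes}(1), the additive closure $\cP$ of the good
tubes is now a thick subcategory of $\cT$.

Let $X\in\cV$, and let $N$ be the chart of $\cU$. Applying
$\Hom_A(-,N)$ to a complete resolution of $X$ gives a complex of
finitely generated free $\cO_p$-modules. The equalities
$(X,U_n)=n(X,U_1)$ force its cohomology in degrees $0$ and $1$ to be
torsion-free. Hence
\[
 X_\cU:=\Hom_{\cO_p}(\sHom_A(X,N),\cO_p)
\]
is a lattice in $X_{K_i}$, functorial in $X\in\cV$, and
\begin{equation}\label{eq:lattice}
 \cT(X,N\otimes V)=\Hom_{\cO_p}(X_\cU,V)
\end{equation}
naturally for $\cO_p$-modules $V$ of finite length.

\begin{lemma}\label{lem:modify}
Let $U$ be the mouth of a good tube $\cU$, and let
$X'\to X\xrightarrow{a}U^r\xrightarrow{b}X'[1]$ be a triangle.
The following conditions are equivalent:
\begin{enumerate}
\item $X\in\cV$ and the components of $a$ are linearly independent;
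\item $X'\in\cV$ and the components of $b$ are linearly independent.
\end{enumerate}
When they hold, $X'_K=X_K$, the lattice $X'_\cU$ is the kernel of the
surjection $a\colon X_\cU\to\kk^r$, and $X'_{\cU'}=X_{\cU'}$ for all
other good tubes $\cU'$.
\end{lemma}
\begin{proof}
Assume (1), and let $Y$ be periodic and indecomposable. By
Corollary~\ref{cor:tubes}(1), a basis of $\cT(U,Y)$ consists of the
ray morphism $U\to U_n$ if $Y\cong U_n$, together with the connecting
morphism $U\to U_n[1]$ of \eqref{eq:ray} if $Y\cong U_n[1]$. The functor
$\cT(X,-)$ takes the first to an injection and the second to zero.
Thus $\cT(a,Y)$ has rank $r$ if $Y\in\cU$ and rank $0$ otherwise, and
the kernel of $\cT(a,Y[1])$ has this same dimension. The long exact
sequence gives $(X',Y)=(X,Y)$. Hence $X'\in\cV$ by \eqref{eq:defect}.
The components of $b$ are independent because $U$ is not a summand of
$X$. This proves (2), and the converse is dual.

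We have $X'_K=X_K$ by Proposition~\ref{prop:rankzero}. For the chart
$N$ of any good tube $\cU'$, formula \eqref{eq:lattice} identifies
$\Hom(X_{\cU'}/X'_{\cU'},V)$ with the image of $\cT(a,N\otimes V)$.
For every indecomposable $V$, this image has dimension $r$ if
$\cU'=\cU$ and is zero otherwise. The assertions on lattices follow.
\end{proof}

We call the passage between $X$ and $X'$ a \emph{modification}.
Distinct good tubes $\cU,\cU'$ have their charts at distinct points.
Otherwise, clearing denominators in the stable isomorphisms between
the two charts would give a constant $c$ with
$\mathfrak m_p^cX_{\cU'}\subseteq X_\cU$ for all $X\in\cV$. But some
simple module $X$ has $X_{K_i}\ne0$, and repeated modifications make
$X_\cU$ arbitrarily small without changing $X_{\cU'}$.

The good tubes are therefore indexed by the complement $\PP^\circ$ of a
finite set $\Sigma\subset\PP$, and their mouths have bounded dimension.
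We write $X_p$ for $X_\cU$. These lattices form a vector bundle on
$\PP^\circ$, since almost all of them come from the $M_i$.
Lemma~\ref{lem:modify} lets us replace $X_p$ by any maximal sublattice.
Taking for $b$ a basis of $\cT(U,X[1])$, whose dimension is $(X,U)$,
lets us replace $X_p$ by $\mathfrak m_p^{-1}X_p$. Thus any change of the
lattices at finitely many points of $\PP^\circ$ is realized by
modifications. In particular, for an effective divisor $D=\sum d_pp$ on
$\PP^\circ$ there is a morphism $X(-D)\to X$ in $\cV$, with cone in
$\cP$, such that $X(-D)_p=\mathfrak m_p^{d_p}X_p$.

Let $\cQ=\cT/\cP$ be the Verdier quotient. The functor $X\mapsto X_K$
factors through $\cQ$. Let
\[
 [X,Y]\subseteq\La(X,Y)\subseteq\Hom_K(X_K,Y_K)
\]
be the images of $\cT(X,Y)$ and $\cQ(X,Y)$, and let $I(X,Y)$ be the
kernel of $\cQ(X,Y)\to\La(X,Y)$. For $X,Y\in\cV$ and
$p\in\PP^\circ\cap\PP_i$, the \emph{polar part at $p$} of a $K$-linear
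map is its class in $\Hom_{K_i}(X_{K_i},Y_{K_i})/\Hom(X_p,Y_p)$.
Let $\varpi$ be the map to the direct sum of these quotients over all
$p\in\PP^\circ$.

\begin{proposition}\label{prop:polar}
Let $X,Y\in\cV$.
\begin{enumerate}
\item A morphism $f\in\cQ(X,Y)$ comes from $\cT(X,Y)$ if and only if
$\varpi(f_K)=0$.
\item The restriction of $\varpi$ to $\La(X,Y)$ has finite-dimensional
kernel and cokernel.
\item $I(X,Z)$ is finite-dimensional for every $Z\in\cT$.
\end{enumerate}
\end{proposition}
\begin{proof}
By \eqref{eq:lattice}, a morphism from $X$ to an object of $\cP$
vanishes on $X(-D)$ for large $D$. So every element of $\cQ(X,Y)$ is
represented by a morphism $X(-D)\to Y$.

(1) Necessity is clear. For sufficiency, induction reduces us to a
modification $X'\to X\xrightarrow{a}U$ at $p$ and a morphism
$f\colon X'\to Y$ with $f_K(X_p)\subseteq Y_p$. We show that $f$ extends
to $X$. Push the triangle out along $f$ to a triangle
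$Y\to Y''\to U\to Y[1]$. If its last morphism is nonzero, then
Lemma~\ref{lem:modify} gives $Y''\in\cV$ and
$Y_p=\operatorname{Ker}(Y''_p\to\kk)$. The composite
$X_p\to Y''_p\to\kk$ is $a\ne0$, contrary to $f_K(X_p)\subseteq Y_p$.
So that morphism is zero, and $f$ extends.

(2) The kernel is $[X,Y]$ by (1). Let $C$ be the cone of $X(-D)\to X$.
The octahedral axiom builds $C$ from mouths of good tubes by triangles
whose connecting morphisms factor through $\cV$. By
Corollary~\ref{cor:tubes}(3), the function $(Y,-)$ is additive on these
triangles. Therefore
\[
 (C[-1],Y)=(Y,\tau C)=(Y,C)
 =\sum_pd_p\operatorname{rank}X_p\cdot\operatorname{rank}Y_p.
\]
This is the dimension of the space of polar parts of order at most
$D$. By (1), the cokernel of $\cT(X,Y)\to\cT(X(-D),Y)$ embeds in that
space. Its dimension is at least $(C[-1],Y)-(X[-1],Y)$. The codimension
is thus bounded independently of $D$.

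(3) We may assume that $Z$ is indecomposable. If $Z\in\cV$, use (1).
If $Z\in\cP$, then $\cQ(X,Z)=0$. In the remaining case $\cT(\cP,Z)=0$,
so $\cQ(X,Z)=\cT(X,Z)$.
\end{proof}

\section{Hereditary orders at the missing points}\label{sec:orders}

Fix $X\in\cV$ with $X_K\ne0$. In this section we omit from $K$ and $\PP$
the components on which $X_K$ vanishes. Put
\[
 \La=\La(X,X)\subseteq\MM=\End_K(X_K).
\]
Let $\cO_\Sigma\subseteq K$ be the ring of functions regular on $\Sigma$.
So far $\La$ is only a $\kk$-subalgebra of $\MM$, of infinite dimension.

\begin{lemma}\label{lem:order}
The ring $\La^+=\cO_\Sigma\La$ is an $\cO_\Sigma$-order in $\MM$.
There is an element $z\in\La\cap\cO_\Sigma$, nonconstant on each
component and zero on $\Sigma$, with $z\La^+\subseteq\La$.
\end{lemma}
\begin{proof}
We use only Proposition~\ref{prop:polar}(2). First, $K\La=\MM$.
Otherwise a nonzero $K$-linear form would vanish on $\La$ and impose
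infinitely many conditions on its polar parts. The componentwise trace
$\tr\colon\MM\to K$ is surjective on polar parts. So the polar parts of
the functions in $\tr\La$ have finite codimension among all polar parts
on $\PP^\circ$.

Let $\La'\subseteq\La$ be a finitely generated subalgebra, so large that
$K\La'=\MM$ and that $\tr\La'$ is nonconstant on each component. It is
semiprime of Gelfand--Kirillov dimension one. By the theorem of
Small--Stafford--Warfield \cite{SSW}, such an algebra is a finite module
over its centre, and the centre is finitely generated. Here the centre
is $Z'=\La'\cap K$. Its image in each $K_i$ has dimension one, so its
total ring of fractions $K'$ is a subring of $K$. The algebra $K'\La'$
is semisimple with centre $K'$, and $K\otimes_{K'}K'\La'=\MM$.
Hence $\tr\La'\subseteq K'$.

\claim{Claim 1. We have $K'=K$ when $\La'$ is large.}
Since $K$ is finite over $K'$, the ring $K'$ is eventually independent
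of $\La'$, and then contains $\tr\La$. Suppose that $K'\ne K$. The
corresponding finite morphism from $\PP$ has infinitely many fibres of
length greater than one. The functions in $K'$ realize only a proper
subspace of the polar parts along each such fibre. This contradicts
finite codimension.

\claim{Claim 2. We have $Z'\subseteq\cO_\Sigma$.}
We may assume that $K'=K$. Then $Z'$ has finite codimension in its
normalization, which is the ring of functions regular outside a finite
set $\Sigma'$. If $q\in\Sigma'\cap\Sigma$, then $Z'$ contains an
infinite-dimensional space of functions with no pole except at $q$.
This space lies in the kernel of $\varpi$, a contradiction.

All elements of $\La$ are now integral over $\cO_\Sigma$, so
$\tr\La\subseteq\cO_\Sigma$. The trace form on $\MM$ is nondegenerate
and $K\La=\MM$, so $\La^+$ is an order. The kernel of $\varpi$ on
$\La^+$ is the space of sections of a vector bundle on $\PP$. Hence
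$\La^+/\La$ is a finite-dimensional $Z'$-module. Choose $y\in Z'$
nonconstant on each component, and take for $z$ a suitable nonconstant
polynomial in $y$.
\end{proof}

Let $\hLa\subseteq\hLa^+\subseteq\widehat\MM$ denote the completions at
$\Sigma$. Thus $\La$ is the inverse image of $\hLa$ in $\MM$.
A \emph{general} element of a vector space means one in a suitable
dense open subset.

\begin{proposition}\label{prop:rigid}
Let $e\in\hLa$ be an idempotent, and let $W\subseteq e\widehat\MM e$ be
a finite-dimensional $\kk$-subspace containing a unit of
$e\widehat\MM e$. Then, for general $u\in W$,
\begin{equation}\label{eq:rigid}
 W\subseteq(e\hLa e)u+u(e\hLa e).
\end{equation}
\end{proposition}
\begin{proof}
We first prove the statement before completion.

\claim{Claim. If $W\subseteq\MM$ is finite-dimensional and contains a
unit, then $W\subseteq\La u+u\La$ for general $u\in W$.}
Lift $z$ to $\tilde z\in\cQ(X,X)$. By Proposition~\ref{prop:polar}(3),
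there is a nonzero polynomial $\beta$ in $\tilde z$ with
$\beta[1]\circ I(X,X[1])=0$. Form a triangle
\[
 X\xrightarrow{\ \beta\ }X\longrightarrow C'
 \xrightarrow{\ \partial'\ }X[1]
\]
in $\cQ$. Since the shift permutes the generic modules, $f[1]_K$ is
invertible whenever $f_K$ is. In particular $C'_K=0$, and $\cQ(X,C')$ is
finite-dimensional. Choose a nonzero polynomial $\alpha$ in $\tilde z$
with $\cQ(X,C')\circ\alpha=0$.

Multiplying $W$ by a unit of $K$, we may assume that
$W\subseteq\alpha_K\La\beta_K$. Lift $W$ isomorphically to a subspace
$\widetilde W\subseteq\cT(X(-D),X)$ whose image in $\cQ(X,X)$ lies in
$\alpha\,\cQ(X,X)\,\beta$. For $f\in\widetilde W$, form a triangle
\[
 X(-D)\xrightarrow{\ f\ }X\xrightarrow{\ i\ }C
 \xrightarrow{\ \partial\ }X(-D)[1].
\]
The objects $C[-1]$ have bounded dimension. By (\ref{Q:generic}), only
finitely many indecomposables outside $\cP$ occur as their summands.
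Apply Lemma~\ref{lem:tangent} with $Z$ the sum of these. For general
$f$ and all $g\in\widetilde W$, it shows that $ig\,\partial[-1]$ factors
through $\cP$. We may also assume that $f_K$ is invertible.

We now work in $\cQ$, where $X(-D)=X$ and $f=\alpha f_0\beta$.
Since $ig\,\partial[-1]=0$, we have $ig=\phi f$ for some
$\phi\colon X\to C$. The morphism $\partial\phi$ is annihilated by
$f[1]$, so it lies in $I(X,X[1])$. By the choice of $\beta$, it equals
$\partial'\psi$ for some $\psi\colon X\to C'$. Since $f$ factors
through $\beta$, there is $j\colon C'\to C$ with $\partial j=\partial'$.
Hence $\phi=j\psi+iv$ for some $v\in\cQ(X,X)$. By the choice of
$\alpha$, we have $\psi f=0$. Thus $ig=ivf$, and $g=vf+fv'$ for some
$v'\in\cQ(X,X)$. This proves the claim.

For the proposition, replacing $W$ by $W\oplus\kk(1-e)$ reduces us to
$e=1$. By Cramer's rule there is an $n$ with $u^{-1}\in z^{-n}\hLa^+$
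for general $u\in W$. Choose a linear map $u\mapsto u'$ from $W$ to
$\MM$ such that $u'-u\in z^{n+1}\hLa^+$ and the image contains a unit.
The components not meeting $\Sigma$ impose no constraint on this
choice. For general $u$, both $u'u^{-1}$ and $u^{-1}u'$ lie in
$1+z\hLa^+\subseteq\hLa$, and $z^{n+1}\hLa^+\subseteq\hLa u$.
The claim, applied to the image of $W$, now gives \eqref{eq:rigid}.
\end{proof}

\begin{theorem}\label{thm:hereditary}
For every $X\in\cV$, the ring $\La(X,X)$ is a hereditary
$\cO_\Sigma$-order.
\end{theorem}
\begin{proof}
The ring $\hLa$ is semiperfect. Let $e_1,\dots,e_r$ be a complete set
of primitive orthogonal idempotents.

\claim{Claim 1. For $e=e_i$, the algebra $e\widehat\MM e$ is the
completion of $K$ at a single point $p\in\Sigma$, and
$e\hLa e=\widehat\cO_p$.}
In suitable bases, $e\hLa e\subseteq\prod_{p\in\Sigma}M_{s_p}(\widehat\cO_p)$.
Since $e\hLa e$ is local, its image in $\prod M_{s_p}(\kk)$ is
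$\kk\oplus\mathfrak n$ with $\mathfrak n$ nilpotent. Hence
$\dim\mathfrak n\le\sum\binom{s_p}2$. Take $W=\prod M_{s_p}(\kk)$ in
\eqref{eq:rigid} and reduce modulo the maximal ideals. We obtain
\[
 \sum s_p^2\le1+2\dim\mathfrak n\le1+\sum s_p(s_p-1),
\]
so $\sum s_p=1$. Next choose $W\subseteq\widehat\cO_p$ with $1\in W$ and
$W+e\hLa e=\widehat\cO_p$. A general $u\in W$ is a unit of
$\widehat\cO_p$, and \eqref{eq:rigid} gives $u^{-1}\in e\hLa e$.
This element is not in the radical, so $u\in e\hLa e$.
Thus $W\subseteq e\hLa e$, as required.

It follows that $\hLa$ is a product of orders
$(\widehat{\mathfrak m}_p^{\,a_{ij}})_{i,j}$, where $a_{ii}=0$ and
$a_{ik}\le a_{ij}+a_{jk}$.

\claim{Claim 2. In each factor, $a_{ij}+a_{ji}\le1$.}
Otherwise we can rescale the basis so that $a_{ij},a_{ji}\ge1$.
Take $e=e_i+e_j$ and $W=M_2(\kk)$. Reduction of \eqref{eq:rigid} gives
$M_2(\kk)=\mathfrak du+u\mathfrak d$, where $\mathfrak d$ is the algebra
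of diagonal matrices. Both summands have dimension two and contain $u$,
so this is impossible.

Rescale so that $a_{1j}=0$ for all $j$. Then all $a_{ij}$ lie in
$\{0,1\}$, and the relation $a_{ij}=0$ is a total preorder. This is the
usual block triangular form of a hereditary order.
\end{proof}

\section{The weighted projective line}\label{sec:line}

Let $X,Y\in\cV$. Theorem~\ref{thm:hereditary}, applied to $X\oplus Y$,
shows that $\La(X,Y)$ is an $\cO_\Sigma$-lattice in $\Hom_K(X_K,Y_K)$.
Together with the lattices $\Hom(X_p,Y_p)$, it defines a vector bundle
$\cHom(X,Y)$ on $\PP$. By Proposition~\ref{prop:polar}(1),
\[
 H^0(\PP,\cHom(X,Y))=[X,Y].
\]
In particular, $[X,X]$ contains the images of the idempotents of $K$.
So an indecomposable $X$ has $X_{K_i}\ne0$ for at most one $i$.
Let $\cV_i$ be the additive closure of the indecomposables with
$X_{K_i}\ne0$. On $\cV$ we have $\dim_{K_i}X_{K_i}=(X,U)$, where $U$ is
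the mouth of any good tube on $\PP_i$. This function is
$\tau$-invariant and additive on AR triangles, so $\cV_i$ is the
additive closure of a union of components. We treat $i=1$.

For $0\ne Z\in\cV_1$, let $\XX_Z$ be the weighted projective line of
the hereditary order $\cE=\cHom(Z,Z)$. Let $\cV_Z$ consist of the
$X\in\cV_1$ whose identity lies in $\La(Z,X)\La(X,Z)$. Thus $X\in\cV_Z$
is locally a summand of a power of $Z$. Consider
\[
 \Gamma=\cHom(Z,-)\colon\cV_Z\longrightarrow\vect\XX_Z.
\]

\begin{proposition}\label{prop:Gamma}
The functor $\Gamma$ is dense, preserves rank, and induces isomorphisms
$[X,Y]\cong\Hom(\Gamma X,\Gamma Y)$. The line $\XX_Z$ is domestic.
\end{proposition}
\begin{proof}
The map $\cHom(X,Y)\to\cHom_\cE(\Gamma X,\Gamma Y)$ is an isomorphism on
stalks, by the definition of $\cV_Z$. This gives the assertion on
morphisms, and the one on rank is clear. Let $\cF$ be locally
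projective. For some locally projective $\cF'$, the sum
$\cF\oplus\cF'$ is isomorphic to $\cE^a$ on a nonempty open set
containing $\Sigma\cap\PP_1$. It is therefore $\cHom(Z,Y)$ for an object
$Y$ obtained from $Z^a$ by modifications. Idempotents lift along
$\cT(Y,Y)\to[Y,Y]$, so $\Gamma$ is dense. Being full and annihilating no
nonzero object, it induces a bijection on isomorphism classes of
indecomposables.

Suppose that $\XX_Z$ is not domestic. Its star then has infinitely many
indecomposable representations by flags of a fixed type in some
$\kk^r$. Regard these as parabolic structures on $\cO_{\PP^1}^r$.
We obtain infinitely many nonisomorphic indecomposable bundles
$\cF_\lambda$ on $\XX_Z$, which are locally isomorphic and lie between
two fixed bundles. We can therefore use one complement $\cF'$ for all
of them, and one divisor $D$ on $\PP^\circ$ such that all
$(\cF_\lambda\oplus\cF')(D)$ are generated by global sections.
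A general morphism $\cE^a(-D)\to\cF_\lambda\oplus\cF'$ is injective and
is an isomorphism on $\Sigma$. The length of its cokernel is
independent of $\lambda$. So the $\cF_\lambda$ come from summands of
objects obtained from $Z^a(-D)$ by a bounded number of modifications.
This gives infinitely many nonperiodic indecomposables of bounded
dimension, contrary to (\ref{Q:generic}).
\end{proof}

Since $\Gamma$ is full and dense with kernel in the radical, it
preserves minimal left and right almost split morphisms. It therefore
takes each mesh lying in $\cV_Z$ to a mesh of $\vect\XX_Z$.

The weights of $\XX_Z$ may increase when summands are added to $Z$.
To bound them we need an estimate on $\tau$-orbits. The estimate is the
one asserted by Rickard \cite{Ric2}. The argument given there is known
to have a gap (see \cite{BeS}), so we supply a proof.

\begin{lemma}\label{lem:growth}
For every $X\in\cT$, we have $\dim\tau^nX=O(n)$ as $n\to\infty$.
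\end{lemma}
\begin{proof}
Let $Y\in\cT$ and $a\ge1$. The cones of the morphisms $X^a\to Y^a$ are
the middle terms of an algebraic family of extensions, of dimension
$d=a(\dim Y+\dim X[1])$. By (\ref{Q:generic}), the modules of dimension
$d$ are covered by finitely many families with at most $d$ parameters.
Hence $\cT(X^a,Y^a)$ has an irreducible locally closed subvariety $W$
of codimension at most $d$ on which the cone is a fixed object $C$.

Apply Lemma~\ref{lem:tangent} with $Z=C[-1]$. At a suitable $f\in W$,
every tangent vector $g$ satisfies $ig\in\cT(Y^a,C)f$. The kernel of
$g\mapsto ig$ is $f\,\cT(X^a,X^a)$. Thus
\[
 a^2(X,Y)-d\le a^2(X,X)+(Y^a,C)
 \le a^2\bigl((X,X)+(Y,Y)+(Y,X[1])\bigr).
\]
Letting $a$ tend to infinity and using Serre duality, we obtain
\[
 (X,Y)\le(\tau^{-1}X,Y)+(X,X)+(Y,Y).
\]
Apply this to $\tau^nX$ and $Y=A/\rad A$. The length of the top of
$\tau^nX$ grows by at most a constant at each step.
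\end{proof}

\begin{proposition}\label{prop:bounded}
There is an object $Z$ with $\cV_Z=\cV_1$.
\end{proposition}
\begin{proof}
If $\XX_{Z\oplus X}$ and $\XX_Z$ have the same weights, then
$X\in\cV_Z$. It is therefore enough to bound the weights. Assume that
they are unbounded. Let $\cC\subseteq\cV_1$ be a component containing
an object of rank one.

\claim{Claim 1. The component $\cC$ is $\ZZ A_\infty^\infty$ or $\ZZ D_\infty$.}
The rank is $\tau$-invariant, additive, and at most $6$ on $\cC$. By
(\ref{Q:comp}), the only other possibility is $\cC=\ZZ\Delta$ with
$\Delta$ finite. In that case, for large $Z$, the $\tau$-orbits in
$\vect\XX_Z$ meeting the image of a slice are closed under taking
neighbours. They are then all the orbits, and (\ref{Q:line}) bounds the
weights. This proves the claim.

Choose coordinates with $\tau X_{i,j}=X_{i+1,j+1}$ and meshes
\begin{equation}\label{eq:mesh}
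 X_{i+1,j+1}\longrightarrow X_{i+1,j}\oplus X_{i,j+1}
 \longrightarrow X_{i,j}.
\end{equation}
In type $A_\infty^\infty$, all pairs $(i,j)$ occur and all ranks are one.
In type $D_\infty$, these meshes occur for $i<j$, and
$X_{i,i}=Y_i\oplus Y'_i$ with $Y_i,Y'_i$ of rank one. The remaining
meshes are $Y_{i+1}\to X_{i,i+1}\to Y_i$ and
$Y'_{i+1}\to X_{i,i+1}\to Y'_i$.

\claim{Claim 2. An irreducible morphism $f$ between two indecomposable
objects $X_{i,j}$ has periodic cone.}
For large $i,j$, the meshes contain no projectives, so
$\dim X_{i,j}=a(i)+b(j)$ for certain functions $a,b$. In type
$D_\infty$, the remaining meshes show that $a-b$ is constant. In both
types, $a$ and $b$ are bounded below. By Lemma~\ref{lem:growth}, applied
to $X_{0,1}$, both are $O(n)$.

Let $V$ be the cone of $f$. Each $\Omega^nf$ is represented by an
irreducible monomorphism with cokernel $\Omega^nV$ or an irreducible
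epimorphism with kernel $\Omega^{n+1}V$. Suppose that $V$ is not
periodic, so that $\dim\Omega^nV\to\infty$. We use an observation of
Green--Zacharia \cite{GZ}. If the kernel of an irreducible epimorphism
is not simple, then every map from that kernel to a simple module
extends to the source, because the pushout sequence splits by
irreducibility. The tops then form a short exact sequence, so the
syzygy of the epimorphism is again an epimorphism. Consequently the
$\Omega^nf$ are eventually all monomorphisms or all epimorphisms.
The successive differences of $a$ or of $b$ therefore tend to $+\infty$
or to $-\infty$. Both are impossible, and the claim follows.

Let $S$ be the sum of the simple modules lying in $\cV_1$.

\claim{Claim 3. There is a chain $L_0\to L_1\to\cdots$ of distinct
objects of $\cC$, with periodic cones, such that $\dim[S,L_j]$ is bounded.}
Write $\vec x$ for the class of a point of weight $w$, and
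$\vec c=w\vec x$ for the class of an ordinary point.

In type $A_\infty^\infty$, the mesh ending in a line bundle has
decomposable middle term. So $\XX_Z$ has at most two nontrivial weights
when $Z$ is large. Given $j$, we can also arrange that one weight $w$
is at least $j$. One of the two sectional paths starting in a fixed
$L_0$ then has $\Gamma L_j\cong(\Gamma L_0)(j\vec x)$. Choose a path for
which this happens for infinitely many $j$.

In type $D_\infty$, there is a mesh with three middle terms. So $\XX_Z$
has type $(2,2,w)$ when $Z$ is large, with $w$ arbitrarily large.
By the octahedral axiom, the composite $Y'_{i+1}\to X_{i,i+1}\to Y_i$
has the same cone as $X_{i+1,i+1}\to X_{i,i+1}$. By \eqref{eq:mesh},
this is the cone of $X_{i+1,i+2}\to X_{i,i+2}$, which is periodic.
The same holds with $Y$ and $Y'$ exchanged. Take the chain
$Y_0\to Y'_{-1}\to Y_{-2}\to\cdots$. Its morphisms become nonzero
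morphisms of line bundles. Normalize degrees by $\deg\vec c=1$. The
bundles $\Gamma Y_i$ and $\Gamma Y'_i$ have equal degrees, and $\tau$
lowers degrees by $1/w$. So each step is the twist by $\vec x$ when $w>2$.

In both types, for infinitely many $j$ we can choose $Z$ with
$S\in\cV_Z$ and $\Gamma L_j\subseteq(\Gamma L_0)(\vec c)$. Then
$\dim[S,L_j]\le\dim[S,L_0]+\rk S$. Since $\dim[S,L_j]$ is nondecreasing
in $j$, this proves the claim.

We finish by bounding $(S',L_j)$ for each simple module $S'$. If $S'$
is periodic, then $(S',L_j)=(L_j,\Se S')$ is bounded by
Corollary~\ref{cor:tubes}(2). Let $S'\in\cV$, and let $C_j$ be the
periodic cone of $L_0\to L_j$. By the same corollary,
$\cT(S',L_j)\to\cT(S',C_j)$ factors through $[S',L_j]$. Hence
$(S',L_j)\le(S',L_0)+\dim[S',L_j]$, which is bounded by Claim~3.
Thus the $L_j$ have bounded socles and so bounded dimensions.
This contradicts (\ref{Q:generic}).
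\end{proof}

\section{The stable category as an orbit category}\label{sec:orbit}

Choose $Z$ as in Proposition~\ref{prop:bounded}, and put $\XX=\XX_Z$,
$\cH=\coh\XX$ and $\cD=D^b(\cH)$. The indecomposables of $\cV_1$ form a
single Euclidean component $\cC$, which $\Gamma$ identifies with the
component of vector bundles. We give $\cD$ and $\cT$ their usual dg
enhancements.

Let $T$ be a slice in $\vect\XX$ and $H=\End T$. Since $H$ is a path
algebra, a dg quasi-functor $\cD\to\cT$ is determined up to isomorphism
by its values in $\cT$ on the vertices and arrows of the slice, and
these values may be prescribed freely. Lift the vertices and arrows
along $\Gamma$. This defines
\[
 \Phi\colon\cD\longrightarrow\cT.
\]
At a source of the slice, the minimal left almost split morphism goes
to a minimal left almost split morphism. Hence the AR triangle starting
there goes to an AR triangle, and the reflected slice again has this
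property. The same applies at a sink. By induction, $\Phi$ preserves
all AR triangles of bundles and maps the indecomposable bundles
bijectively onto $\cC$. The endofunctor $\Gamma\Phi$ of $\vect\XX$ fixes
isomorphism classes and is surjective on the spaces of irreducible
morphisms. By (\ref{Q:line}) it is full, and by dimension it is faithful.

Fix $Y\in\cT$. The functor $\cT(Y,\Phi-)$ has the form
$H^0(-\otimes^{\mathbf L}_HR)$, where $R$ is a complex of left
$H$-modules with finite-dimensional cohomology in each degree. Since
$H$ is hereditary, $R$ is the sum of its shifted cohomology modules.
Therefore
\begin{equation}\label{eq:terms}
 \cT(Y,\Phi-)\cong\bigoplus_\lambda\cD(Y_\lambda,-),
\end{equation}
where the $Y_\lambda$ are indecomposable and finitely many lie in each
$\cH[j]$. We call them the \emph{terms} of $Y$. The multiplicity of an
indecomposable $X$ among the terms is the rank of $\cT(Y,\Phi w_X)$,
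where $w_X$ is the AR class. If $\Phi$ preserves the AR triangle ending
in $X$, this multiplicity is $\mu_{\Phi X}(Y)$.

\begin{lemma}\label{lem:terms}
If $Y\in\cV$, then all terms of $Y$ are shifts of bundles.
\end{lemma}
\begin{proof}
Let $W$ be an indecomposable torsion sheaf.

\claim{Claim. The object $\Phi W$ is periodic.}
Let $S$ be a simple module. The bundle terms of $\tau^{-n}S$ are
obtained from those of $S$ by applying $\tau^{-n}$. Also
$(\tau^{-n}S,\Phi X)=(S,\Phi\tau^nX)$ for every shifted bundle $X$.
Let $W_{n,j}[j]$ be the sum of the torsion terms of $\tau^{-n}S$ in
$\cH[j]$. Taking $X=T[j+1]$ and cancelling the bundle terms gives
\[
 \dim\Ext^1(W_{n,j},T)=\dim\Ext^1(\tau^{-n}W_{0,j},T).
\]
The right side is periodic in $n$, and the left side is at least the
length of $W_{n,j}$. So this length is bounded for each $j$. By
\eqref{eq:terms}, $(S,\tau^n\Phi W)=(\tau^{-n}S,\Phi W)$ is bounded in
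$n$. Hence $\Phi W$ has bounded $\tau$-orbit, as claimed.

Choose an exact sequence $0\to X'\to X\to W\to0$ with $X',X$ bundles.
Since $\Ext^1(X,\tau W)=0$, the class $w_W$ factors through $X'[1]$.
By the claim and Corollary~\ref{cor:tubes}(3), we have
$\cT(Y,\Phi w_W[j])=0$ for all $j$. Thus no $W[j]$ is a term of $Y$.
\end{proof}

For an indecomposable bundle $X$ and any $X'\in\cD$, we now have
\begin{equation}\label{eq:count}
 (\Phi X,\Phi X')=\sum_{\Phi\widetilde X\cong\Phi X}
 \dim\cD(\widetilde X,X'),
\end{equation}
where $\widetilde X$ runs through the shifts of indecomposable bundles.

\begin{lemma}\label{lem:lift}
Let $\sigma$ be a dg autoequivalence of $\cT$ with $\sigma\cC=\cC$.
There is a dg autoequivalence $\theta$ of $\cD$ with $\theta\cH=\cH$
and $\sigma\Phi\cong\Phi\theta$.
\end{lemma}
\begin{proof}
Let $X\to X'$ be an arrow in the AR quiver of $\vect\XX$. We first show
that $\Phi\colon\Hom(X,X')\to\cT(\Phi X,\Phi X')$ is bijective.
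By \eqref{eq:count}, this can fail only if there is a bundle $X_1$ with
$\Phi X_1\cong\Phi X[1]$ and $\Ext^1(X_1,X')\ne0$. Then
$\Hom(X',\tau X_1)\ne0$, so there is a path in $\cC$ from $\Phi X$ to
$\Phi\tau X_1\cong\Se\Phi X$. Applying powers of $\Se$ gives a path from
$\Phi X$ to $\Se^{2n}\Phi X=\tau^n\nu^n\Phi X$ for every $n\ge1$.
Since $\nu$ preserves dimensions and $\Phi X$ is not periodic, we have
$\nu^n\Phi X\cong\Phi X$ for some $n\ge1$. But $\cC$ contains no path
from an object to a positive $\tau$-translate of it.

Now $\sigma\Phi T\cong\Phi T'$ for a slice $T'$. By the preceding
paragraph, $\sigma\Phi$ takes the arrows of $T$ to the images under
$\Phi$ of morphisms in $T'$. These form bases of the spaces of
irreducible morphisms, and so define an isomorphism $H\cong\End T'$.
Let $\theta$ be the associated tilting equivalence. It preserves the
component of bundles, and hence $\cH$. The functors $\sigma\Phi$ and
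$\Phi\theta$ agree on the vertices and arrows of $T$, so they are isomorphic.
\end{proof}

\begin{proof}[Proof of Theorem~A\textup{(\ref{A:stable})}]
The shift permutes $\cV_1,\dots,\cV_m$. Let $t\ge1$ be minimal with
$\cC[t]=\cC$. Apply Lemma~\ref{lem:lift} to $\sigma=[t]$ and put
$F=\theta^{-1}[t]$. Then $F\cH=\cH[t]$ and $\Phi F\cong\Phi$.
By the universal property of the dg orbit category
\cite[\S9.3]{Kel2}, $\Phi$ induces a quasi-functor $\cD/F\to\cT$.

\claim{Claim 1. For all $X,X'\in\cD$, the map
$\bigoplus_n\cD(X,F^nX')\to\cT(\Phi X,\Phi X')$ is bijective.}
Both sides are cohomological in each variable. We may thus assume that
$X$ is an indecomposable bundle and $X'$ is a shifted bundle.
The dimensions agree by \eqref{eq:count}, because the objects
$\widetilde X$ there are the $F^nX$. The map is injective on each
summand: a nonzero morphism starting in $X$ can be composed to give
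$w_X$, and $\Phi w_X\ne0$. At most two summands are nonzero. When there
are two, one is a $\Hom$ and the other an $\Ext^1$ between bundles.
After applying $\Gamma$, the first still injects. The second maps to
zero, since its elements factor through torsion sheaves, whose images
have rank zero. So the map is injective.

\claim{Claim 2. The functor $\Phi$ preserves all AR triangles.}
Let $X$ be indecomposable. By Claim~1, the endomorphism algebra of
$\Phi X$ is graded in degrees $0$ and $-1$, with local degree-zero part.
So it is local with homogeneous radical. Lemma~\ref{lem:lift} for
$\sigma=\tau$ gives $\Se\Phi X\cong\Phi X'$ with $X'$ indecomposable.
The AR class spans the socle of $\cT(\Phi X,\Phi X')$ over this
endomorphism algebra, and is therefore homogeneous. After replacing $X'$
by some $F^nX'$, it equals $\Phi w$ for a morphism $w\colon X\to X'$.
By Claim~1, $w$ is annihilated by all radical morphisms into $X$.
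Hence $w$ is the AR class of $X$.

\claim{Claim 3. The functor $\Phi$ is dense.}
By Claim~2, an indecomposable $Y$ outside the image has no terms.
So $\cT(Y,\Phi-)=0$. The image is stable under $\Se$, so also
$\cT(\Phi-,Y)=0$. Thus $\cT$ is the product of the image and its
orthogonal. Since $A$ is connected, all simple modules lie in one
factor. They generate $\cT$, so the orthogonal is zero.

Hence $\cD/F\to\cT$ is a quasi-equivalence. Its nonperiodic components
are $\cC,\cC[1],\dots,\cC[t-1]$. Each $\cV_i$ is nonzero, so $t=m$.
\end{proof}

\section{The Galois covering}\label{sec:cover}

It remains to pass from the stable category to the algebra. We use
minimal $A_\infty$-models and twisted complexes as in \cite{Kel1}.
If $E$ is a minimal model of the dg category on a set of objects, then
$H^0\tw E$ is the triangulated subcategory that they generate.
All $A_\infty$-structures and functors below are strictly unital.

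\begin{proposition}\label{prop:cover}
There are a locally bounded selfinjective category $\widetilde A$ and
an admissible infinite cyclic group $\langle g\rangle$ of its
automorphisms with $\widetilde A/\langle g\rangle\cong A$. There is a
triangle equivalence $\smd\widetilde A\simeq\cD$ under which $g$ acts on
the simple modules as $F$.
\end{proposition}
\begin{proof}
Choose objects $\widetilde S_i\in\cD$ whose images $S_i$ are the simple
$A$-modules. The dg category $\cD/F$ has an additional $\ZZ$-grading by
the powers of $F$. Let $E$ be a minimal model of its full subcategory
on the $\widetilde S_i$, chosen compatibly with this grading. Let
$\widetilde E$ be its smash product with $\ZZ$. Thus $\widetilde E$ is a
minimal model for the objects $F^n\widetilde S_i$ of $\cD$, and it has a
strict automorphism $g$ which shifts $n$.

In cohomological degree zero, $E$ is spanned by the identities. The
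higher products vanish when an argument is an identity, and take
arguments of positive degree to degree at least two. So the parts
$E^{\ge0}$ and $\widetilde E^{\ge0}$ of nonnegative degree are
$A_\infty$-subcategories. The functor $D^b(\md A)\to\cT$ induces an
$A_\infty$-functor $\bigoplus\Ext_A^*(S_i,S_j)\to E$. Its $n$th component
has degree $1-n$ and, for $n\ge2$, vanishes when an argument is an
identity. It therefore lands in $E^{\ge0}$. Its first component is a
bijection onto $E^{\ge0}$. We obtain a commutative square of exact functors
\[
\begin{tikzcd}[column sep=large]
 \widetilde\cD:=H^0\tw\widetilde E^{\ge0}\arrow[r,"\Theta"]\arrow[d,"\pi"']&
 H^0\tw\widetilde E\subseteq\cD\arrow[d,"\Phi"]\\
 D^b(\md A)\simeq H^0\tw E^{\ge0}\arrow[r]&H^0\tw E\simeq\cT,
\end{tikzcd}
\]
whose lower row is the canonical functor. By construction,
\begin{equation}\label{eq:precover}
 \bigoplus_{n\in\ZZ}\widetilde\cD(X,g^nY)
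 \cong\Hom_{D^b(\md A)}(\pi X,\pi Y).
\end{equation}

The objects of $\widetilde E^{\ge0}$ are orthogonal bricks without
negative extensions. Their extension closure $\cM$ is therefore the
heart of a bounded $t$-structure on $\widetilde\cD$, and they are its
simple objects. Every indecomposable projective $A$-module $P_i$ lifts
to $\cM$. Indeed, $P_i/\rad^{j+1}P_i$ is the universal extension of
$P_i/\rad^jP_i$ by simple modules. If the latter lifts, then
\eqref{eq:precover} provides homogeneous bases of the extension groups,
and the universal extension lifts too.

Let $\widetilde P_i$ be these lifts, and let $\widetilde A$ be the full
subcategory on the $g^n\widetilde P_i$. By \eqref{eq:precover}, it is
locally bounded and $\widetilde A/\langle g\rangle\cong A$. The same
formula shows that the $g^n\widetilde P_i$ are the projective covers of
the simple objects of $\cM$, and that they have no extensions of
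positive degree to or from $\cM$ in $\widetilde\cD$. Hence
$\cM\simeq\md\widetilde A$, the category $\widetilde A$ is
selfinjective, and $\widetilde\cD\simeq D^b(\md\widetilde A)$.

Since $\Phi$ is faithful, $\Theta$ annihilates the projectives. The
stable category is the quotient of the bounded derived category by the
perfect complexes \cite{Ric1}. So $\Theta$ induces an exact functor
$\smd\widetilde A\to\cD$. This functor is fully faithful, because
$\cT(\pi X,\pi Y)$ is both the direct sum of the
$\sHom_{\widetilde A}(X,g^nY)$ and the direct sum of the
$\cD(\Theta X,\Theta g^nY)$.

To prove density, let $0\ne X\in\cD$. The module $\Phi X$ has a nonzero
socle, so there is a nonzero morphism $F^n\widetilde S_i\to X$. Its image
under $\Phi$ is represented by an embedding of a simple module. Hence
its cone $X'$ satisfies $\dim\Phi X'<\dim\Phi X$. By induction $X'$ lies
in the image, and therefore so does $X$.
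\end{proof}

\begin{proof}[Proof of Theorem~A\textup{(\ref{A:cover})} and \textup{(\ref{A:simples})}]
Identify $\smd\widetilde A$ with $\cD$. Say that an object $x$ of
$\widetilde A$ has \emph{level} $j$ if its simple module $S_x$ lies in
$\cH[j]$. The automorphism $g$ raises levels by $m$, so each level is
finite. The Nakayama automorphism $\nu$ acts on simple modules as
$\tau[2]$, so it raises levels by $2$.

Since $\cH$ is hereditary, $\Ext^1(S_x,S_y)\ne0$ implies that the level
of $y$ is at most that of $x$. The projective cover of $S_x$ has socle
$\nu^{-1}S_x$. Each of its composition factors lies on a path in the
$\Ext$-quiver from the top to the socle. So if $x$ has level $j$, these
factors have levels between $j-2$ and $j$.

Let $B$ be the full subcategory on levels $0$ and $1$. The subcategories
$\nu^jB$ partition the objects of $\widetilde A$, and nonzero morphisms
starting in $\nu^jB$ end in $\nu^jB$ or $\nu^{j+1}B$. The natural
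duality $\widetilde A(x,\nu y)\cong\Hom_\kk(\widetilde A(y,x),\kk)$
identifies the connecting bimodule with $\Hom_\kk(B,\kk)$. Thus
$\widetilde A\cong\widehat B$, by the definition of the repetitive
category; compare \cite{HW,Chen}.

By Happel's theorem \cite{Hap,Hap2}, the inclusion of $\md B$ extends to
a full exact embedding $D^b(\md B)\to\smd\widehat B=\cD$, which is an
equivalence if $B$ has finite global dimension. This condition holds,
because $\cD(X,Y[j])=0$ for $j\gg0$. Every indecomposable $B$-module lies
in $\cH$ or $\cH[1]$, since the simple ones do. If $P$ is an
indecomposable projective $B$-module, then $\Se P=\tau P[1]$ is again a
$B$-module. Hence $P\in\cH$. So $B$ is the endomorphism algebra of a
tilting sheaf $T'$. For large $j$ we have $\Ext^1(\tau^jT,T')=0$, so $T'$
corresponds to a tilting module over $\End(\tau^jT)\cong H$.
Thus $B$ is tilted of Euclidean type, which proves (\ref{A:cover}).

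Finally, $B$ has $n$ objects. The levels $0,\dots,2m-1$ consist of $m$
fundamental domains for $\nu$, and also of two fundamental domains for
$g$. This proves (\ref{A:simples}).
\end{proof}

\section{The corrected equivalence and its consequences}\label{sec:conseq}

The converse of Theorem~A(\ref{A:cover}) is the domesticity assertion
of \cite[\S2.1]{Sko}, and is independent of the standardness assertion
disproved in \cite{Asa}. For $B$ tilted of Euclidean type, $\widehat B$
is locally support-finite and its tubular families are indexed by $\ZZ$
\cite{ANS,Sko}. The push-down functor to
$\widehat B/\langle g\rangle$ is therefore dense \cite{DS}, and the
families fall into finitely many orbits. We obtain the equivalence
stated in the introduction.

\begin{corollary}\label{cor:equiv}
A selfinjective algebra is representation-infinite and domestic if and
only if it is of Euclidean type.
\end{corollary}

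The realization of $\Omega(1)$ in \cite{Asa} is thus an instance of a
general fact. Every representation-infinite domestic selfinjective
algebra has an infinite cyclic Galois covering by a repetitive
category, whether or not it has a simply connected one. Results proved
by means of this covering now hold for the whole class.

\begin{corollary}\label{cor:conseq}
Let $A$ be a representation-infinite domestic selfinjective algebra.
\begin{enumerate}
\item The Krull--Gabriel dimension of $A$ is $2$.
\item The representation dimension of $A$ is $3$.
\item Every selfinjective algebra stably equivalent to $A$ is of
Euclidean type and has the same number of simple modules as $A$.
\end{enumerate}
\end{corollary}
\begin{proof}
For the algebras $\widehat B/\langle g\rangle$, statement (1) is proved
in \cite[Theorems~6.3 and 7.3]{Pas}, and (2) is the main theorem of
\cite{AST}. For (3), a stable equivalence preserves the number of
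generic modules \cite{Kra1} and the stable AR quiver. The second algebra
is therefore representation-infinite and domestic \cite{CB2}, with the
same $m$ and $n$. Apply Theorem~A.
\end{proof}

Statement (1) establishes, for all selfinjective algebras, the part of
Prest's conjecture which asserts that domestic algebras have finite
Krull--Gabriel dimension; the standard case is treated in \cite{Pas}.

We have not determined which algebras of Euclidean type are standard.
In particular, Theorem~A makes no assertion about the explicit list of
nonstandard algebras in \cite[Theorem~2.1]{BHS}. It shows that any such
list is to be found among the orbit algebras
$\widehat B/\langle g\rangle$.

\begin{thebibliography}{99}
\bibitem{Asa} H.~Asashiba, \emph{A nonstandard selfinjective algebra of
Euclidean type}, arXiv preprint, October 2026.
\bibitem{ANS} I.~Assem, J.~Nehring and A.~Skowro\'nski, \emph{Domestic
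trivial extensions of simply connected algebras}, Tsukuba J. Math.
\textbf{13} (1989), 31--72.
\bibitem{AST} I.~Assem, A.~Skowro\'nski and S.~Trepode, \emph{The
representation dimension of a selfinjective algebra of Euclidean type},
J. Algebra \textbf{459} (2016); arXiv:1510.06443.
\bibitem{BeS} P.~A.~Bergh and \O.~Solberg, \emph{Relative support
varieties}, Q. J. Math. \textbf{61} (2010).
\bibitem{BHS} R.~Bocian, T.~Holm and A.~Skowro\'nski, \emph{Derived
equivalence classification of nonstandard selfinjective algebras of
domestic type}, Comm. Algebra \textbf{35} (2007); arXiv:math/0507433.
\bibitem{BS} R.~Bocian and A.~Skowro\'nski, \emph{Socle deformations of
selfinjective algebras of Euclidean type}, Comm. Algebra \textbf{34} (2006).
\bibitem{Chen} X.-W.~Chen, \emph{Graded self-injective algebras ``are''
trivial extensions}, J. Algebra \textbf{322} (2009).
\bibitem{CB1} W.~Crawley-Boevey, \emph{On tame algebras and bocses},
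Proc. London Math. Soc. \textbf{56} (1988).
\bibitem{CB2} W.~Crawley-Boevey, \emph{Tame algebras and generic
modules}, Proc. London Math. Soc. \textbf{63} (1991).
\bibitem{CB3} W.~Crawley-Boevey, \emph{Modules of finite length over
their endomorphism rings}, in: London Math. Soc. Lecture Note Ser.
\textbf{168}, 1992.
\bibitem{DS} P.~Dowbor and A.~Skowro\'nski, \emph{Galois coverings of
representation-infinite algebras}, Comment. Math. Helv. \textbf{62} (1987).
\bibitem{GL} W.~Geigle and H.~Lenzing, \emph{A class of weighted
projective curves arising in representation theory of finite
dimensional algebras}, in: Lecture Notes in Math. \textbf{1273}, 1987.
\bibitem{GZ} E.~L.~Green and D.~Zacharia, \emph{Auslander--Reiten
components containing modules with bounded Betti numbers}, Trans. Amer.
Math. Soc. \textbf{361} (2009).
\bibitem{Hap} D.~Happel, \emph{Triangulated categories in the
representation theory of finite dimensional algebras}, London Math.
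Soc. Lecture Note Ser. \textbf{119}, 1988.
\bibitem{Hap2} D.~Happel, \emph{Auslander--Reiten triangles in derived
categories of finite-dimensional algebras}, Proc. Amer. Math. Soc.
\textbf{112} (1991).
\bibitem{HPR} D.~Happel, U.~Preiser and C.~M.~Ringel, \emph{Vinberg's
characterization of Dynkin diagrams using subadditive functions with
application to $DTr$-periodic modules}, in: Lecture Notes in Math.
\textbf{832}, 1980.
\bibitem{HW} D.~Hughes and J.~Waschb\"usch, \emph{Trivial extensions of
tilted algebras}, Proc. London Math. Soc. \textbf{46} (1983).
\bibitem{Kel1} B.~Keller, \emph{Introduction to $A$-infinity algebras
and modules}, Homology Homotopy Appl. \textbf{3} (2001).
\bibitem{Kel2} B.~Keller, \emph{On triangulated orbit categories}, Doc.
Math. \textbf{10} (2005).
\bibitem{Kra1} H.~Krause, \emph{Stable equivalence preserves
representation type}, Comment. Math. Helv. \textbf{72} (1997).
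\bibitem{Kra2} H.~Krause, \emph{Generic modules over Artin algebras},
Proc. London Math. Soc. \textbf{76} (1998).
\bibitem{LR} H.~Lenzing and I.~Reiten, \emph{Hereditary noetherian
categories of positive Euler characteristic}, Math. Z. \textbf{254} (2006).
\bibitem{LS} H.~Lenzing and A.~Skowro\'nski, \emph{On selfinjective
algebras of Euclidean type}, Colloq. Math. \textbf{79} (1999).
\bibitem{Mar} J.-M.~Maranda, \emph{On $\mathfrak P$-adic integral
representations of finite groups}, Canad. J. Math. \textbf{5} (1953).
\bibitem{Pas} G.~Pastuszak, \emph{On Krull--Gabriel dimension and Galois
coverings}, Adv. Math. \textbf{349} (2019); arXiv:1801.05979.
\bibitem{RV} I.~Reiten and M.~Van den Bergh, \emph{Grothendieck groups
and tilting objects}, Algebr. Represent. Theory \textbf{4} (2001).
\bibitem{Ric1} J.~Rickard, \emph{Derived categories and stable
equivalence}, J. Pure Appl. Algebra \textbf{61} (1989).
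\bibitem{Ric2} J.~Rickard, \emph{The representation type of
self-injective algebras}, Bull. London Math. Soc. \textbf{22} (1990).
\bibitem{Sko} A.~Skowro\'nski, \emph{Selfinjective algebras of
polynomial growth}, Math. Ann. \textbf{285} (1989).
\bibitem{Sko2} A.~Skowro\'nski, \emph{Selfinjective algebras: finite and
tame type}, in: Contemp. Math. \textbf{406}, 2006.
\bibitem{SSW} L.~W.~Small, J.~T.~Stafford and R.~B.~Warfield, Jr.,
\emph{Affine algebras of Gelfand--Kirillov dimension one are PI}, Math.
Proc. Cambridge Philos. Soc. \textbf{97} (1985).
\bibitem{Zha} Y.~Zhang, \emph{The structure of stable components},
Canad. J. Math. \textbf{43} (1991).
\end{thebibliography}

\end{document}
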